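\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tm}{\mathcal{T}_{\mathrm{max}}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cc}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{(V_H(t))_{t\geq 0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Minimality and honesty of transport semigroups]{Minimality and honesty of transport semigroups: a boundary layer approach}
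\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T_H$ be the transport operator in $L^1$ defined by a measure preserving flow and a positive boundary operator $H$ of norm one. Arlotti and Lods proved that the substochastic semigroup attached to $\T_H$ is minimal, expanded it in a Dyson--Phillips series, and used the series to characterize the trajectories which are honest on a given time interval. We give short proofs of these three results. All of them rest on one device: a wrong outgoing trace is repaired by subtracting a thin monotone boundary layer. The proofs also show that minimality holds among all positive semigroups generated by extensions of $\T_H$, and that the mass defect of a trajectory equals the distance, in the graph norm, from its time integral to the domain of $\T_H$.
\medskip\\
\textit{AMS Subject Classifications}: 47D06, 47B65, 35Q49, 82C40.\\
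\textit{Key words}: Transport operator, boundary perturbation, minimal semigroup, honest trajectory.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the linear problem
\begin{subequations}\label{pb}
\begin{align}
\partial_t f(\x,t)+\mathscr{F}(\x)\cdot\nabla_\x f(\x,t)&=0 &&(\x\in\Om,\ t>0),\\
f_{|\Gamma_-}(\cdot,t)&=H\big(f_{|\Gamma_+}(\cdot,t)\big) &&(t>0),\\
f(\x,0)&=f_0(\x) &&(\x\in\Om),
\end{align}
\end{subequations}
posed in $L^1(\Om,\mathrm{d}\mu)$. The field $\mathscr{F}$ is globally Lipschitz, its flow preserves $\mu$, and $\Gamma_-$, $\Gamma_+$ are the sets through which the flow enters and leaves $\Om\subset\mathbb{R}^N$. The operator $H$ is positive and has norm one between the corresponding $L^1$ spaces. The typical instance is a collisionless gas reflected by the walls of a vessel.

The semigroup theory of \eqref{pb} was developed in \cite{bard,voigt,beals} and, for general fields and measures, by Arlotti, Banasiak and Lods \cite{abl1,abl2}. The transport operator $\T_H$ need not be a generator. The operators $\T_{rH}$, $0\leq r<1$, are generators, and as $r\nearrow1$ their semigroups converge to a substochastic (positive and contractive) semigroup $\vt$ whose generator extends $\T_H$. A trajectory of $\vt$ may lose more mass than the boundary absorbs. When it does not, it is called \emph{honest}.

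The same phenomenon occurs for the additive perturbations of Kato \cite{kato}; see \cite{ba,mmv,almm,wong}. For \eqref{pb} it was first studied through the resolvent \cite{all,mmk,abl2}. Arlotti and Lods \cite{AL} then proved three theorems: $\vt$ is minimal; it is the sum of a series $\sum_kU_k(t)$ of operators introduced in \cite{al3}; and honesty on an arbitrary interval is equivalent to each of three conditions on time integrals \cite[Theorems 3.1, 3.2 and 4.1]{AL}. (We use the numbering of the arXiv version.) Since then, the generation theorem and the resolvent criteria have been extended to abstract boundary perturbations \cite{GT,TK}, and the series has been used in \cite{ALp,LM}. We know of no other proof of the minimality theorem or of the criterion on intervals.

Our purpose is to prove all three theorems more simply. The tool is a layer $L_\eps\psi$ of width at most $\eps$, which goes linearly along each characteristic from $0$ to a prescribed outgoing trace $\psi$. It is used as follows.
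\begin{enumerate}[i)]
\item \emph{Minimality.} In \cite{AL} a competing generator is first represented as a transport operator with an unbounded boundary operator, and its resolvent is then computed. We subtract a layer from $(\lambda-\T_{rH})^{-1}f$ and obtain a subsolution in $\D(\T_H)$, where all extensions of $\T_H$ agree. No description of the competitor is needed.
\item \emph{The series.} Its integrated partial sums, corrected by a layer, satisfy the boundary condition. Uniqueness of mild solutions then identifies the sum. We need neither the convolution identity for the $U_k(t)$ nor their Laplace transforms.
\item \emph{Honesty.} The same corrected sums approximate the integrated trajectory directly, whereas \cite{AL} passes through the resolvent series. Moreover, the loss functional, obtained there by adapting a limiting argument of \cite{almm}, is simply the integral of the outgoing trace against $1-H^*1$. The criterion reduces to the identity \eqref{main}.
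\end{enumerate}

Several ingredients are borrowed. A lifting of traces, without the small parameter, is given in \cite[Proposition 2.3]{abl2}, and \cite[Proposition 4.3]{AL} uses it to correct partial sums of the resolvent series; this is the closest antecedent of our argument. Proving minimality by comparing resolvents goes back to \cite{kato}. Treating the loss as an integral functional, which extends to the domain of the generator by positivity, follows the additive theory of \cite[Chapter 6]{ba}. The telescoping mass balance and the treatment of weak compactness are shortened forms of those in \cite{AL}.

Section 2 recalls the setting and the facts we quote from \cite{abl1,abl2}: integration along characteristics, traces with Green's formula, and the existence of $\vt$. Apart from these we use only textbook results, and no result of \cite{AL} or \cite{al3}. Section 3 treats minimality and the series, and Section 4 treats honesty. Section 5 illustrates the two points where our statements are stronger than those of \cite{AL}.

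\section{Preliminaries}

\subsection{The transport operator $\T_H$}

The framework is that of \cite{abl1,abl2,AL}. Let $\Om\subset\mathbb{R}^N$ be a smooth open set, $\Phi(\x,t)$ the flow of a globally Lipschitz field $\mathscr{F}$, and $\mu$ a positive Radon measure invariant under $\Phi$. Put $X=L^1(\Om,\mathrm{d}\mu)$, with positive cone $X_+$. All spaces are real, and $\|\cdot\|$ without a subscript is the $L^1$ norm on the set where the function is defined. Set
\begin{gather*}
\tau_\pm(\x)=\inf\{s>0\,;\,\Phi(\x,\pm s)\notin\Om\},\qquad \Om_\pm=\{\x\in\Om\,;\,\tau_\pm(\x)<\infty\},\\
\Gamma_\pm=\{\Phi(\x,\pm\tau_\pm(\x))\,;\,\x\in\Om_\pm\}.
\end{gather*}
For $\y\in\Gamma_\pm$, let $\tau_\mp(\y)\in(0,\infty]$ be the duration of the characteristic which ends, respectively starts, at $\y$. If $\x\in\Om\cup\Gamma_+$ and $\tau_-(\x)<\infty$, we write $\e(\x)=\Phi(\x,-\tau_-(\x))\in\Gamma_-$ for its entry point.

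By \cite[Section 2]{abl1} there are Borel measures $\mu_\pm$ on $\Gamma_\pm$ such that, for measurable $f\geq0$,
\begin{equation}\label{int}
\int_{\Om_\pm}f\dd\mu=\int_{\Gamma_\pm}\int_0^{\tau_\mp(\y)}f(\Phi(\y,\mp\sigma))\dd\sigma\dd\mu_\pm(\y).
\end{equation}
They are $\sigma$-finite, as one sees by taking $f\in X$ strictly positive. We put $L^1_\pm=L^1(\Gamma_\pm,\mathrm{d}\mu_\pm)$. For $\psi\geq0$ on $\Gamma_-$, integrating $(\psi\circ\e)/(\tau_-+\tau_+)$ over $\Om_+\cap\Om_-$ by each of the two formulas \eqref{int} gives
\begin{equation}\label{transfer}
\int_{\Gamma_+\cap\{\tau_-<\infty\}}\psi\circ\e\dd\mu_+=\int_{\Gamma_-\cap\{\tau_+<\infty\}}\psi\dd\mu_-.
\end{equation}

\begin{definition}
For $u,g\in X$, we write $u\in\D(\Tm)$ and $\Tm u=g$ if $u$ has a representative which is locally absolutely continuous along almost every characteristic, with
$$\frac{\mathrm{d}}{\mathrm{d}\sigma}u(\Phi(\x,\sigma))=-g(\Phi(\x,\sigma))\qquad\text{for a.e. }\sigma\in(-\tau_-(\x),\tau_+(\x)).$$
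The traces of $u$ are $\B^\pm u(\y)=\lim_{\sigma\searrow0}u(\Phi(\y,\mp\sigma))$, $\y\in\Gamma_\pm$, and its graph norm is $\|u\|_{\T}=\|u\|+\|\Tm u\|$.
\end{definition}

The traces exist almost everywhere, and they are nonnegative if $u$ is. They may fail to be integrable, so we introduce
$$Y_+=L^1\big(\Gamma_+,\min(\tau_-,1)\,\mathrm{d}\mu_+\big),\qquad \W=\{u\in\D(\Tm)\,;\,\B^\pm u\in L^1_\pm\}.$$
The weight defining $Y_+$ is bounded and strictly positive, so $L^1_+$ embeds continuously in $Y_+$.

\begin{theorem}[\cite{abl1,abl2}]\label{trace}
One has $\|\B^+u\|_{Y_+}\leq\|u\|_{\T}$ for all $u\in\D(\Tm)$, and
\begin{equation}\label{green}
-\int_\Om\Tm u\dd\mu=\int_{\Gamma_+}\B^+u\dd\mu_+-\int_{\Gamma_-}\B^-u\dd\mu_-\qquad(u\in\W).
\end{equation}
\end{theorem}

For a bounded operator $K:L^1_+\to L^1_-$, the operator $\T_K$ is the restriction of $\Tm$ to
$$\D(\T_K)=\{u\in\W\,;\,\B^-u=K\B^+u\}.$$

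\subsection{The semigroup associated to a boundary operator of unit norm}

From now on $H:L^1_+\to L^1_-$ is linear and positive, with norm one. The following result defines the semigroup under study.

\begin{theorem}[{\cite[Corollary 4.1 and Theorem 6.2]{abl2}}]\label{exist}
For $0\leq r<1$, $\T_{rH}$ generates a substochastic $C_0$-semigroup $(V_r(t))_{t\geq0}$. The strong limits $V_H(t)=\lim_{r\nearrow1}V_r(t)$ exist and form a substochastic $C_0$-semigroup, whose generator $\A$ satisfies $\T_H\subset\A\subset\Tm$.
\end{theorem}

For $r=0$, the semigroup generated by $\T_0$ is
\begin{equation}\label{U0}
U_0(t)f(\x)=f(\Phi(\x,-t))\,\chi_{\{t<\tau_-(\x)\}}.
\end{equation}

\section{Two characterizations of $\vt$}

We start with the boundary layer.

\begin{lemma}\label{layer}
For $\psi\in L^1_+$ and $\eps>0$ there is $L_\eps\psi\in\W$ such that
$$\B^+L_\eps\psi=\psi,\qquad \B^-L_\eps\psi=0,\qquad \|L_\eps\psi\|\leq\eps\|\psi\|,\qquad\|\Tm L_\eps\psi\|=\|\psi\|.$$
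If $\psi\geq0$, then $L_\eps\psi\geq0$ and $\Tm L_\eps\psi\leq0$.
\end{lemma}

\begin{proof}
Let $\delta(\z)=\min(\eps,\tau_-(\z))$. Put $L_\eps\psi=0$ outside $\Om_+$ and
$$L_\eps\psi(\Phi(\z,-\sigma))=\psi(\z)\Big(1-\frac{\sigma}{\delta(\z)}\Big)_+\qquad(\z\in\Gamma_+,\ 0<\sigma<\tau_-(\z)).$$
The traces are as stated, and $\Tm L_\eps\psi(\Phi(\z,-\sigma))=-\psi(\z)\delta(\z)^{-1}\chi_{\{\sigma<\delta(\z)\}}$. The statements on norms follow from \eqref{int}.
\end{proof}

This is all that minimality requires.

\begin{theorem}\label{minimal}
Let $(V(t))_{t\geq0}$ be a positive $C_0$-semigroup on $X$ whose generator $\A_0$ extends $\T_H$. Then $V_H(t)f\leq V(t)f$ for all $t\geq0$ and $f\in X_+$.
\end{theorem}

\begin{proof}
Take $0\leq r<1$, $f\in X_+$, and $\lambda>0$ larger than the growth bound of $(V(t))_{t\geq0}$. Put
$$u=(\lambda-\T_{rH})^{-1}f\geq0,\qquad w=L_\eps\big((1-r)\B^+u\big).$$
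Then $\B^+(u-w)=r\B^+u$ and $\B^-(u-w)=rH\B^+u$, so $u-w\in\D(\T_H)$. By the signs in Lemma \ref{layer},
$$(\lambda-\A_0)(u-w)=f-(\lambda-\Tm)w\leq f.$$
Since $(\lambda-\A_0)^{-1}$ is positive, $u-w\leq(\lambda-\A_0)^{-1}f$. As $\eps\to0$ we have $w\to0$ in $X$, and therefore
$$0\leq(\lambda-\T_{rH})^{-1}\leq(\lambda-\A_0)^{-1}.$$
The exponential formula gives $V_r(t)\leq V(t)$, and we let $r\nearrow1$.
\end{proof}

\begin{remark}\label{stronger}
In \cite[Theorem 3.1]{AL} it is assumed in addition that $(V(t))_{t\geq0}$ is contractive, that $\A_0\subset\Tm$, and that an element of $\D(\A_0)$ belongs to $\D(\T_H)$ as soon as one of its traces is integrable.
\end{remark}

We turn to the series. Its $k$-th term describes the particles which have re-entered $k$ times. We define it by the method of characteristics, for all $f\in X$ at once, from the incoming and outgoing fluxes $q_k$ and $p_k$ of these particles. Fluxes are elements of $L^1(\mathbb{R}\times\Gamma_\pm)=L^1(\mathbb{R};L^1_\pm)$ which vanish for negative times.

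\begin{definition}\label{defU}
For $f\in X$, let $U_0(t)f$ be given by \eqref{U0}, and put
$$p_0(t,\z)=f(\Phi(\z,-t))\,\chi_{\{0<t<\tau_-(\z)\}}\qquad(\z\in\Gamma_+).$$
For $k\geq1$ put $q_k(t,\cdot)=Hp_{k-1}(t,\cdot)$ and
\begin{align*}
U_k(t)f(\x)&=q_k\big(t-\tau_-(\x),\e(\x)\big)&&(\x\in\Om),\\
p_k(t,\z)&=q_k\big(t-\tau_-(\z),\e(\z)\big)&&(\z\in\Gamma_+),
\end{align*}
the right-hand sides being $0$ where $\tau_-=\infty$.
\end{definition}

Remark \ref{same} checks that these are the operators of \cite{al3,AL}. Given $f\in X$ and $0\leq s\leq t$, we write throughout
\begin{equation}\label{notation}
u_k=\int_s^tU_k(\rho)f\dd\rho,\qquad\psi_k=\int_s^tp_k(\rho,\cdot)\dd\rho.
\end{equation}

\begin{proposition}\label{iter}
Each $(U_k(t))_{t\geq0}$ is a strongly continuous family of positive contractions, and $U_k(0)=0$ for $k\geq1$. Moreover $\|\psi_k\|\leq\|f\|$, $u_k\in\W$, and
\begin{equation}\label{chain}
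\Tm u_k=U_k(t)f-U_k(s)f,\qquad \B^+u_k=\psi_k,\qquad\B^-u_0=0,\qquad\B^-u_{k+1}=H\psi_k.
\end{equation}
\end{proposition}

\begin{proof}
All the operations in Definition \ref{defU} are linear and positive. We have $\|p_0\|\leq\|f\|$ by \eqref{int}, and $\|p_k\|\leq\|q_k\|\leq\|p_{k-1}\|$ by \eqref{transfer}. For $k\geq1$, $U_k(t)f$ vanishes outside $\Om_-$, and
$$U_k(t)f(\Phi(\y,\sigma))=q_k(t-\sigma,\y)\qquad(\y\in\Gamma_-,\ 0<\sigma<\tau_+(\y)).$$
Hence $U_k(0)f=0$ and, by \eqref{int}, $\|U_k(t)f\|\leq\|q_k\|\leq\|f\|$. These bounds also show that the definition does not depend on representatives. Strong continuity follows from the continuity of translations in $L^1(\mathbb{R};L^1_-)$.

By subtraction, it suffices to prove \eqref{chain} for $s=0$. For $k\geq1$, Fubini's theorem gives
$$u_k(\Phi(\y,\sigma))=\int_{-\infty}^{t-\sigma}q_k(\rho,\y)\dd\rho.$$
Differentiating in $\sigma$ yields $\Tm u_k=U_k(t)f$. The limit $\sigma\to0$ yields $\B^-u_k=\int_0^tq_k(\rho,\cdot)\dd\rho=H\psi_{k-1}$. The limit $\sigma\to\tau_+(\y)$ yields $\B^+u_k=\psi_k$ where $\tau_-<\infty$, and both sides vanish on the rest of $\Gamma_+$.

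Since $\T_0$ generates $(U_0(t))_{t\geq0}$, we have $u_0\in\D(\T_0)$ and $\Tm u_0=U_0(t)f-f$. Finally, $u_0(\Phi(\z,-\sigma))=\int_\sigma^{\sigma+t}p_0(\rho,\z)\dd\rho$ tends to $\psi_0(\z)$ as $\sigma\to0$.
\end{proof}

\begin{remark}\label{same}
In \cite{al3,AL} the recursion is written for $f\in\D(\Tm)$ with $\B^\pm f=0$, using $\B^+U_{k-1}(t)f$ in place of $p_{k-1}(t,\cdot)$, and the operators are then extended by density. The two definitions agree. Indeed, take such an $f$, and let $\widetilde p_k$ be the outgoing fluxes of $g=\Tm f$. As both traces of $f$ vanish, $p_0(t,\cdot)=\int_0^t\widetilde p_0(\rho,\cdot)\dd\rho$. Time integration commutes with $H$ and with the delay by $\tau_-$, so for all $k$
$$p_k(t,\cdot)=\int_0^t\widetilde p_k(\rho,\cdot)\dd\rho,\qquad U_k(t)f=U_k(0)f+\int_0^tU_k(\rho)g\dd\rho;$$
for $k=0$ the second identity holds because $f\in\D(\T_0)$. Applying \eqref{chain} to $g$ gives $\B^+U_k(t)f=p_k(t,\cdot)$.
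\end{remark}

By \eqref{chain}, a partial sum of the $u_k$ violates the boundary condition only through the outgoing trace of its last term. A layer removes this trace:
\begin{equation}\label{corrected}
\sum_{k=0}^nr^ku_k-r^nL_\eps\psi_n\in\D(\T_{rH})\qquad(0<r\leq1,\ n\geq0,\ \eps>0).
\end{equation}
Indeed, this function has outgoing trace $\sum_{k<n}r^k\psi_k$ and incoming trace $\sum_{k<n}r^{k+1}H\psi_k$. We use \eqref{corrected} now with $r<1$, and in Section 4 with $r=1$.

\begin{theorem}\label{series}
For all $f\in X$ and $t\geq0$,
$$V_H(t)f=\sum_{k=0}^\infty U_k(t)f,\qquad\sum_{k=0}^\infty\|U_k(t)f\|\leq\|f\|.$$
\end{theorem}

\begin{proof}
Fix $0<r<1$. The series $w(t)=\sum_kr^kU_k(t)f$ converges uniformly, so $w$ is continuous. Let $n\to\infty$ in \eqref{corrected}, with $s=0$ and $\eps=1$. Since $\|r^nL_1\psi_n\|_\T\leq2r^n\|f\|$ and $\T_{rH}$ is closed, \eqref{chain} gives
$$\int_0^tw(\rho)\dd\rho\in\D(\T_{rH}),\qquad\T_{rH}\int_0^tw(\rho)\dd\rho=w(t)-f\qquad(t\geq0).$$
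The only continuous function with this property is $t\mapsto V_r(t)f$, by uniqueness of mild solutions \cite[Proposition II.6.4]{EN}. Thus $V_r(t)=\sum_kr^kU_k(t)$. By positivity,
$$\sum_kr^k\|U_k(t)f\|\leq\sum_kr^k\big\|U_k(t)|f|\big\|=\big\|V_r(t)|f|\big\|\leq\|f\|.$$
Letting $r\nearrow1$ gives the bound by monotone convergence, and then the expansion by dominated convergence.
\end{proof}

\begin{corollary}\label{graph}
With the notation \eqref{notation}, let $u=\int_s^tV_H(\rho)f\dd\rho$. Then $\sum_ku_k=u$ in the graph norm, and $\sum_k\psi_k=\B^+u$ in $Y_+$.
\end{corollary}

\begin{proof}
By dominated convergence, $\sum_ku_k=u$ in $X$. By \eqref{chain}, $\sum_k\Tm u_k=V_H(t)f-V_H(s)f=\A u=\Tm u$. The convergence of the traces follows from Theorem \ref{trace}.
\end{proof}

\section{Honesty theory}

\subsection{On the loss functionals}

Honesty is defined in \cite{AL} through three functionals:
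\begin{align}
\cc(v)&=-\int_\Om\Tm v\dd\mu&&(v\in\D(\Tm)),\notag\\
\cc_0(v)&=\int_{\Gamma_+}\B^+v\dd\mu_+-\int_{\Gamma_-}H\B^+v\dd\mu_-&&(v\in\W),\notag\\
\widehat\cc(v)&=\lim_{t\searrow0}\frac1t\sum_{k=0}^\infty\cc_0\Big(\int_0^tU_k(\rho)v\dd\rho\Big)&&(v\in\D(\A)).\label{hat}
\end{align}
Let $\kappa=1-H^*1\in L^\infty(\Gamma_+,\mathrm{d}\mu_+)$, the fraction of the outgoing flux which the boundary absorbs. Then $0\leq\kappa\leq1$ and
\begin{equation}\label{kappa}
\cc_0(v)=\int_{\Gamma_+}\kappa\,\B^+v\dd\mu_+.
\end{equation}
We use \eqref{kappa} to define $\cc_0(v)$ for every $v\in\D(\Tm)$ such that $\kappa\B^+v\in L^1_+$. With this convention, $\widehat\cc$ is just $\cc_0$.

\begin{proposition}\label{functional}
If $v\in\D(\A)$, then $\kappa\B^+v\in L^1_+$, and the limit \eqref{hat} exists and equals $\cc_0(v)$. The functional $\Theta=\cc-\widehat\cc$ vanishes on $\D(\T_H)$ and satisfies $|\Theta(v)|\leq\|v\|_\T$ on $\D(\A)$.
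\end{proposition}

\begin{proof}
First let $v=(1-\A)^{-1}g$ with $g\in X_+$, and put $v_r=(1-\T_{rH})^{-1}g\geq0$. As $r\nearrow1$, $v_r=\int_0^\infty e^{-t}V_r(t)g\dd t$ tends to $v$ in $X$. It does so in the graph norm too, since $\Tm(v_r-v)=v_r-v$. Hence $\B^+v_r\to\B^+v$ in $Y_+$, and almost everywhere along a sequence. By \eqref{green},
$$\cc(v_r)=\|\B^+v_r\|-r\|H\B^+v_r\|\geq\cc_0(v_r),$$
so Fatou's lemma gives
$$0\leq\int_{\Gamma_+}\kappa\,\B^+v\dd\mu_+\leq\cc(v)=\|g\|-\|v\|\leq\|g\|.$$
For arbitrary $v\in\D(\A)$, apply this to the positive and negative parts of $v-\A v$. We find that $\kappa\B^+v\in L^1_+$ and
\begin{equation}\label{bounds}
|\cc_0(v)|\leq\|v\|_\T,\qquad|\cc(v)-\cc_0(v)|\leq\|v\|_\T.
\end{equation}

Next, for $f\in X_+$ the $\psi_k$ are nonnegative, so Corollary \ref{graph} and monotone convergence give
\begin{equation}\label{sum}
\sum_{k=0}^\infty\cc_0(u_k)=\cc_0\Big(\int_s^tV_H(\rho)f\dd\rho\Big).
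\end{equation}
Both sides are finite, and by linearity \eqref{sum} holds for all $f\in X$. Take $f=v\in\D(\A)$ and $s=0$, and divide by $t$. Since $t^{-1}\int_0^tV_H(\rho)v\dd\rho\to v$ in the graph norm as $t\searrow0$, the first bound in \eqref{bounds} shows that the limit \eqref{hat} is $\cc_0(v)$. The assertions on $\Theta$ now follow from \eqref{green} and the second bound.
\end{proof}

\subsection{Honesty criteria}

\begin{definition}[{\cite[Definition 4.1]{AL}}]
For $f\in X_+$, the trajectory $(V_H(t)f)_{t\geq0}$ is honest on an interval $J\subset[0,\infty)$ if, for all $s\leq t$ in $J$,
$$\|V_H(s)f\|-\|V_H(t)f\|=\widehat\cc\Big(\int_s^tV_H(\rho)f\dd\rho\Big).$$
\end{definition}

The equivalences below are \cite[Theorem 4.1]{AL}. The first three conditions express the vanishing of one and the same number.

\begin{theorem}\label{honest}
Let $f\in X_+$. For $0\leq s\leq t$, put $u=\int_s^tV_H(\rho)f\dd\rho$ and $\psi_n=\B^+\int_s^tU_n(\rho)f\dd\rho$. Then
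\begin{equation}\label{main}
\|V_H(s)f\|-\|V_H(t)f\|-\widehat\cc(u)=\lim_{n\to\infty}\|\psi_n\|_{L^1_+}=\inf_{v\in\D(\T_H)}\|u-v\|_\T.
\end{equation}
For every interval $J\subset[0,\infty)$, the following are equivalent:
\begin{enumerate}[1)]
\item $(V_H(t)f)_{t\geq0}$ is honest on $J$;
\item $\|\psi_n\|_{L^1_+}\to0$ for all $s\leq t$ in $J$;
\item $u\in\D(\overline{\T_H})$ for all $s\leq t$ in $J$;
\item $\{\psi_n\,;\,n\geq0\}$ is relatively weakly compact in $L^1_+$ for all $s\leq t$ in $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\A u=V_H(t)f-V_H(s)f$, the left-hand side of \eqref{main} is $\Theta(u)$. Put $S_n=\sum_{k\leq n}u_k$. By \eqref{green} and \eqref{chain},
$$\cc(S_n)=\sum_{k\leq n}\|\psi_k\|-\sum_{k<n}\|H\psi_k\|=\sum_{k<n}\cc_0(u_k)+\|\psi_n\|.$$
Corollary \ref{graph} and \eqref{sum} then give $\|\psi_n\|\to\cc(u)-\widehat\cc(u)=\Theta(u)$.

Let $d$ be the infimum in \eqref{main}. For $v\in\D(\T_H)$, Proposition \ref{functional} gives $\Theta(u)=\Theta(u-v)\leq\|u-v\|_\T$, so $\Theta(u)\leq d$. On the other hand $S_n-L_\eps\psi_n\in\D(\T_H)$ by \eqref{corrected}, whence
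$$d\leq\|u-S_n\|_\T+(1+\eps)\|\psi_n\|.$$
Letting $n\to\infty$ and then $\eps\to0$ gives $d\leq\Theta(u)$. This proves \eqref{main}, and with it the equivalence of 1), 2) and 3).

A sequence converging in norm is relatively compact, so 2) implies 4). Assume 4). By the Eberlein--\v{S}mulian theorem, a subsequence $(\psi_{n_j})$ converges weakly in $L^1_+$, hence also weakly in $Y_+$. Its limit is $0$, because $\sum_n\psi_n$ converges in $Y_+$. As $\psi_{n_j}\geq0$, testing against the constant $1$ gives $\|\psi_{n_j}\|\to0$. The limit in \eqref{main} is therefore $0$, which is 2).
\end{proof}

\begin{remark}
We recover the known fact that all trajectories are honest on $[0,\infty)$ if and only if $\A=\overline{\T_H}$. Indeed, if 3) holds for all $f\in X_+$, it holds for all $f\in X$ by linearity, and each $v\in\D(\A)$ is the limit in the graph norm of $t^{-1}\int_0^tV_H(\rho)v\dd\rho$. The converse follows from $u\in\D(\A)$.
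\end{remark}

\section{An example}

We take a case of Voigt's example \cite[Example 4.12]{voigt}, also discussed in \cite{AL}. Let $\Om=\bigcup_{k\geq0}(k,k+2^{-k-1})$ with Lebesgue measure, let $\mathscr{F}=1$, and define
$$H\psi(0)=0,\qquad H\psi(k+1)=\psi(k+2^{-k-1})\qquad(k\geq0).$$
Placing the intervals end to end identifies $X$ with $L^1(0,1)$. Then $\T_Hv=-v'$ on
$$\D(\T_H)=\Big\{v\in W^{1,1}(0,1)\,;\,v(0)=0,\ \sum_{k\geq0}|v(1-2^{-k-1})|<\infty\Big\},$$
and every such $v$ satisfies $v(1)=0$. By Theorem \ref{series}, $V_H(t)f(x)=f(x-t)\chi_{\{x>t\}}$, so $\D(\A)=\{v\in W^{1,1}(0,1)\,;\,v(0)=0\}$. Here $\kappa=0$, and the common value in \eqref{main} is
$$u(1)=\int_{(1-t)_+}^{(1-s)_+}f(x)\dd x.$$
It is both the mass which reaches $x=1$ between the times $s$ and $t$, and the cost in the graph norm of making $u$ vanish at that point.

To see that Theorem \ref{minimal} covers more semigroups than \cite[Theorem 3.1]{AL}, we put the lost mass back into the interior, as in the additive construction of \cite[Section 3.3]{wong}. Let $\A_0v=-v'+v(1)\mathbf{1}$ on $\D(\A)$. This operator extends $\T_H$. For $\lambda>0$ and $R=(\lambda-\A)^{-1}$ we have $(R\mathbf{1})(1)=(1-e^{-\lambda})/\lambda<1$, so
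$$(\lambda-\A_0)^{-1}f=Rf+\frac{(Rf)(1)}{1-(R\mathbf{1})(1)}\,R\mathbf{1}$$
defines a positive operator. Since $\int_0^1\A_0v\dd x=0$, its norm is $1/\lambda$, and by the Hille--Yosida theorem $\A_0$ generates a positive, mass preserving semigroup. Theorem \ref{minimal} applies to it. The hypotheses recalled in Remark \ref{stronger} fail, because $\A_0$ is not a restriction of $\Tm$.

\end{document}
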